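\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\bdiff}{\widetilde{\operatorname{Diff}}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Speh}{Speh}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{THMA}{Theorem A}
\newtheorem*{THMB}{Theorem B}
\newtheorem*{THMC}{Theorem C}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
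\newtheorem{defi}[thm]{Definition}

\begin{document}

\title[Optimal ranges for automorphisms of manifolds]{Optimal Ranges in Rational Homological Stability for Automorphisms of Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the rational homology of the classifying spaces of homotopy automorphisms and block diffeomorphisms under connected sum with $g$ copies of $S^p\times S^q$, where $p<q$. For the manifolds considered by Grey it is stable in degrees at most $2g-6$, and this range is best possible. For all $3\le p<q$ we determine the best slope that is valid for all simply connected manifolds with spherical boundary. It is $2/k$ for an explicit odd integer $k$ close to $(p+q-2)/(p-1)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix integers $2\le p<q$ with $n=p+q\ge 6$, and let $M$ be a compact simply connected smooth $n$-manifold with boundary $S^{n-1}$. Let $M_g$ be the connected sum of $M$ with $g$ copies of $S^p\times S^q$. Throughout, $X_g$ stands for either of the spaces
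$$B\aut_\partial(M_g)\qquad\text{and}\qquad B\bdiff_\partial(M_g),$$
the classifying spaces of the homotopy automorphisms and of the block diffeomorphisms relative to the boundary. All results hold for both. Extension by the identity over a new summand gives the stabilization map
$$\sigma_*:H_i(X_g;\Q)\to H_i(X_{g+1};\Q).$$

We call $M$ a \emph{sum of sphere products} if it is obtained by removing a disc from a possibly empty connected sum of manifolds $S^{p_j}\times S^{q_j}$, $2\le p_j\le q_j$, none of which is $S^p\times S^q$. The last requirement only ensures that $g$ counts all such summands of $M_g$. Grey \cite{Gre} proved that $\sigma_*$ is an isomorphism for $g>2i+2$ if $M$ is a sum of sphere products and
\begin{equation}\label{grey}
q<2p-1,\qquad 3\le p_j\le q_j<2p_j-1\ \text{ for all }j.
\end{equation}
Our first theorem raises the slope of this range from $1/2$ to $2$.

\begin{THMA}
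Let $M$ be a sum of sphere products and assume \eqref{grey}. Then $\sigma_*$ is an isomorphism for $i\le 2g-6$ and an epimorphism for $i=2g-5$.
\end{THMA}

Without these assumptions the slope depends on $p$ and $q$. Call the pair $(p,q)$ \emph{exceptional} if $n-2=m(p-1)$, where either $m=5$, or $m\in\{3,7\}$ and $p$ is even. Define
$$k=\begin{cases} m-2&\text{if $(p,q)$ is exceptional,}\\
\text{the largest odd integer}\le \dfrac{n-2}{p-1}&\text{otherwise.}\end{cases}$$
Thus $k=1$ exactly when $q<2p-1$, or $q=2p-1$ and $p$ is even.

\begin{THMB}
For every $M$ there is a constant $c$ such that $\sigma_*$ is an isomorphism for $i\le 2g/k-c$.
\end{THMB}

Neither the range in Theorem A nor, for $p\ge3$, the slope in Theorem B can be improved.

\begin{THMC}\mbox{}
\begin{enumerate}
\item If $M$ is a sum of sphere products and $g\ge17$ is odd, then $\sigma_*$ is not injective in degree $2g-5$.
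\item If $p\ge3$ and $k\ge3$, there is a sum of sphere products $M$ such that $\sigma_*$ is not injective in degree $2g/k$ for infinitely many $g$. If $n-2=k(p-1)$, one can take $M=D^n$.
\end{enumerate}
\end{THMC}

For example, with $M=D^n$ the optimal slope is $2$ for $S^4\times S^7$, it is $2/3$ for $S^3\times S^5$, and it is $2/7$ for $S^3\times S^{13}$. In the last case even the range $g>2i+2$ fails. We do not treat $p=q$, and we do not claim that Theorem B is optimal for $p=2$. For $k\ge3$ an individual manifold may stabilize faster than Theorem B predicts.

Stability results of this kind originate with Berglund and Madsen \cite{BM}, who treated connected sums of $S^d\times S^d$. Krannich \cite{Kra} improved their slope from $1/2$ to $1$ by using vanishing theorems for arithmetic groups and invariant theory, and we follow this idea. For $p<q$ the best earlier range that we know is due to Stoll \cite{Sto}. He obtained $i\le g-2$ for homotopy automorphisms when $M=D^n$ and $q<2p-1$, using a theorem of Li and Sun \cite{LS19}. The range of that theorem is sharp for $\SL_g(\Z)$, see \cite[Section 1.2]{Den}. To go beyond it we use that the mapping class groups contain elements of determinant $-1$, and we keep track of the coefficients.

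\subsection*{Outline of the argument}
The fundamental group of $X_g$ maps onto an arithmetic group $\Gamma_g$. The part of $\Gamma_g$ that varies with $g$ is an arithmetic subgroup of $\GL_N(\Q)$, where $N-g$ is constant (Section \ref{sec:mcg}). In Section \ref{sec:layers} we reduce stability for $X_g$ to stability for $\Gamma_g$ with coefficients in a free graded commutative algebra on a Schur bifunctor.

In Section \ref{sec:franke} we show that, up to a degree of about $2N$, few representations of $\GL_N$ have any cohomology. The important ones are the even powers of the determinant. In Section \ref{sec:schur} we estimate the first degree in which these can occur in the coefficients. The square of the determinant is detected by evaluating a Schur functor on an odd vector space of dimension two. After this evaluation some generators become exterior and only affect the constant in the range. This is why $k$ is odd, and the exceptional pairs come from generators that vanish altogether. We prove Theorems A and B in Section \ref{sec:stab} and Theorem C in Section \ref{sec:unstable}.

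\section{Schur bifunctors and super vector spaces}\label{sec:schur}

A \emph{Schur bifunctor} is a finite direct sum of functors $(V,W)\mapsto S_\lambda(V)\otimes S_\mu(W)$ on pairs of finite dimensional rational vector spaces. These form a semisimple abelian category. We write $F^{a,b}$ for the part of $F$ with $|\lambda|=a$ and $|\mu|=b$. The number of rows of $\lambda$ is $\ell(\lambda)$, and $\lambda'$ is its transpose.

Schur functors can be evaluated on super vector spaces. Let $\Q^{R|r}$ have $R$ even and $r$ odd basis vectors, which we call \emph{letters}. Then, see \cite{BR},
\begin{equation}\label{hook}
S_\lambda(\Q^{R|r})\cong\bigoplus_{\alpha\subset\lambda}S_{\alpha'}(\Q^r)\otimes S_{\lambda/\alpha}(\Q^R).
\end{equation}
If $\alpha$ consists of the first $r$ columns of $\lambda$ and $R$ is large, the corresponding summand is non-zero.

For a graded vector space $Y$, let $\LL(Y)$ be the free graded Lie algebra and let
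$$D(Y)=\ker\big([-,-]:\LL(Y)\otimes Y\to\LL(Y)\big)$$
be the space of cyclic Lie words. The part of $D(Y\oplus\Q y)$ which is linear in $y$ is isomorphic to $\LL(Y)\otimes y$. For an ungraded $V$, let $D_m(V)$ be the space of words of length $m$, with $V$ placed in degree $p-1$. For instance, $D_3$ is $\Sym^3$ for $p$ even and $\ext^3$ for $p$ odd.

\begin{lem}\label{witt}
Let $m\ge3$ be odd. Then $D_m(\Q^{0|2})=0$ if $m=5$, or if $m\in\{3,7\}$ and $p$ is even. In all other cases its dimension is at least $4$.
\end{lem}

\begin{proof}
The dimension is $2l_{m-1}-l_m$, where
$$l_j=\frac1j\sum_{e|j}\mu(e)(-1)^{p(j+j/e)}2^{j/e}$$
is the dimension in length $j$ of the free Lie superalgebra on two generators of parity $p$. The numbers $l_2,\dots,l_9$ are $1,2,3,6,9,18,30,56$ for $p$ even and $3,2,3,6,11,18,30,56$ for $p$ odd. This settles $m\le9$. For odd $m\ge11$ we have $l_m\le2^m/m$ and $l_{m-1}\ge(2^{m-1}-2^{(m+1)/2})/(m-1)$, so
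\[2l_{m-1}-l_m\ge\frac{2^{(m+3)/2}}{m(m-1)}\big(2^{(m-3)/2}-m\big)>4.\qedhere\]
\end{proof}

The next definition records what we will know about the homotopy groups of $X_g$.

\begin{defi}
A graded Schur bifunctor $P=\bigoplus_{d\ge1}P_d$ is \emph{admissible} if
\begin{enumerate}
\item $P_d^{a,b}\neq0$ implies $a(p-1)+b(q-1)\le n-3+d$,
\item $P_1^{1,1}=0$,
\item $P_1^{m,0}$ is a summand of $D_m$ if $m(p-1)=n-2$.
\end{enumerate}
\end{defi}

\begin{lem}\label{decomp}
An admissible $P$ has $b\le d$ on all non-zero $P_d^{a,b}$. Moreover $P=P'\oplus Q\oplus T$, where $a+b\le kd$ on $P'$,
$$Q=P_1^{k+1,0}\oplus P_2^{2k+1,0}\qquad\text{and}\qquad T=P_1^{k+2,0}.$$
We have $T(\Q^{0|2})=0$, and $T=0$ unless $(p,q)$ is exceptional.
\end{lem}

\begin{proof}
Let $P_d^{a,b}\ne0$ and suppose first that $b\ge1$. Condition (1) reads
$$d\ge(a-1)(p-1)+(b-1)(q-1)+1.$$
For $a=0$ we get $d\ge b$, the case $b=1$ being trivial. For $a\ge1$ and $a+b\ge3$ we get $d\ge a+b-1$, and $d\ge a+b$ if $p\ge3$. For $a=b=1$ we have $d\ge2$ by (2). Since $p=2$ forces $k\ge3$, in all cases $b\le d$ and $a+b\le kd$.

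Now let $b=0$. We have $n-2\le(k+2)(p-1)$, with equality exactly for the exceptional pairs. Hence
$$a\le k+2+\frac{d-1}{p-1},$$
and the inequality is strict for the other pairs. For $d=1$ the claims follow from this, (3) and Lemma \ref{witt}. If $d\ge2$ and $k\ge3$, then $a\le k+1+d\le kd$. If $k=1$, then $p\ge3$, and $p\ge4$ in the exceptional case. So $a\le3$ for $d\le3$ and $a\le d$ for $d\ge4$.
\end{proof}

Put $e_r=\dim Q(\Q^{0|r})$, so that $e_1\le e_2\le e_4$. Let $\Lambda P$ be the free graded commutative algebra on $P$.

\begin{prop}\label{columns}
Let $P$ be admissible and suppose that $S_\lambda(V)\otimes S_\mu(W)$ is a summand of $(\Lambda P)_t$.
\begin{enumerate}
\item We have $|\mu|\le t$.
\item If $k=1$, then $\ell(\lambda)+\ell(\mu)\le t+e_1$.
\item If $S_\lambda(\Q^N)\otimes S_\mu(\Q^N)^*$ contains $\det^r$ with $r\neq0$ even, then $2N\le kt+e_4$. If $(p,q)$ is not exceptional, then $2N\le kt+e_2$.
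\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from $b\le d$. For the other parts we evaluate $P$ on super vector spaces. Choose bases of $P'$, $Q$ and $T$ which are homogeneous in $d$ and in each letter, and call their elements \emph{words}. Then $\Lambda P$ has a basis of monomials in the words. A word occurs at most once in a monomial if $d$ plus its number of odd letters is odd. Since $k$ is odd, this applies to all words of $Q$ that have only odd letters. We call these words \emph{special}.

(2) Evaluate on $(\Q^{R|1},\Q^{R|1})$ with $R$ large. By \eqref{hook} there is a monomial of degree $t$ with $\ell(\lambda)+\ell(\mu)$ odd letters. The $e_1$ special words have $d+1$ odd letters. All other words have at most $d$; for $T$ this holds because $T\subset\Sym^3$. The claim follows.

(3) We have $\lambda=\mu+(r^N)$. If $r<0$, then $t\ge|\mu|\ge2N$.

Let $r=2$ and evaluate on $(\Q^{R|2},\Q^{R|0})$. Give the even letters of the first variable the \emph{score} $-1$ and all other letters the score $+1$, and extend additively. By \eqref{hook} there is a monomial of degree $t$ with $2N$ odd letters and $|\mu|$ even letters from each variable. Its score is $2N$. The $e_2$ special words have score $kd+1$. All other words have score at most $kd$, because those in $Q$ and $T$ contain an even letter. Hence $2N\le kt+e_2$.

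Let $r\ge4$. Unless $k=1$ and $T\ne0$, we have $a\le2kd$ on $P$, so $4N\le|\lambda|\le2kt$. In the remaining case $T=\Sym^3$ and $a\le3d$, which gives $2N\le t$ if $r\ge6$.

Finally let $r=4$, $k=1$ and $T=\Sym^3$. Evaluate on $(\Q^{R|4},\Q^{R|0})$ and use the same scores. As a representation of $\GL_4$ we have $\Lambda P=\Sym(\ext^3\Q^4)\otimes C'$, where the first factor is generated by the words of $T$ with only odd letters. As before, a monomial in $C'_{t'}$ has score at most $t'+e_4$. By \eqref{hook} the representation $S_{(N,N,N,N)}(\Q^4)$ occurs with score $4N$ in $\Sym^j(\ext^3\Q^4)\otimes C'_{t-j}$ for some $j$. Now $\Sym^j(\ext^3\Q^4)=S_{(j,j,j)}(\Q^4)$ and $C'$ is a polynomial representation, so $j\le N$. Thus
\[4N\le3j+(t-j)+e_4\le 2N+t+e_4.\qedhere\]
\end{proof}

\section{Franke's filtration and the cohomology of general linear groups}\label{sec:franke}

For $\nu=(\nu_1\ge\dots\ge\nu_N)\in\Z^N$ let $E_\nu$ be the irreducible complex representation of $\GL_N$ with highest weight $\nu$. We recall from \cite{Bor} that
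$$\Omega_N^*=H^*(\mathfrak{sl}_N,O(N);\CC)$$
is an exterior algebra on classes of degree $2j-1$, for $j$ odd and $3\le j\le N$. The restriction $\Omega^*_{N+1}\to\Omega^*_N$ is an isomorphism in degrees $\le2N$. With coefficients in the determinant character of $O(N)$, the cohomology is zero for $N$ odd and consists of the multiples of the Euler class for $N$ even. In both cases
\begin{equation}\label{euler}
H^s(\mathfrak{sl}_N,O(N);\det)=0\qquad\text{for }s<N.
\end{equation}
For an arithmetic group $\Delta\subset\GL_N(\Q)$, invariant forms define the Borel map $\beta:\Omega^*_N\to H^*(\Delta;\CC)$.

\begin{thm}\label{arith}
Let $N\ge3$, and let $\Delta\subset\GL_N(\Q)$ be an arithmetic group containing $\GL_3(\Z)$ as a diagonal block.
\begin{enumerate}
\item The map $\beta$ is an isomorphism in degrees $\le2N-7$. For $\Delta=\GL_N(\Z)$ it is an isomorphism in degrees $\le2N-6$ and injective in degree $2N-5$.
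\item Suppose that $E_\nu$ is not an even power of the determinant, that $s\le2N-7$, and that $H^s(\Delta;E_\nu)\ne0$. Then $s\ge N-1$ and $\nu_2=\dots=\nu_{N-1}$ is odd.
\item For $\Delta=\GL_N(\Z)$ with $N\ge17$ odd, $\beta$ is not surjective in degree $2N-5$.
\end{enumerate}
\end{thm}

The proof is a count of degrees in Franke's filtration. This method was used by Li and Sun \cite{LS19} below degree $N-1$ and by Deng \cite{Den} near the top degree. We first state the results on which it rests.

\subsection{Results on automorphic forms}
Let $K\subset\GL_N(\hat\Z)$ be open with $\det K=\hat\Z^\times$, and put $\Delta_K=\GL_N(\Q)\cap K$. Let $\mathcal A$ be the space of $K$-invariant automorphic forms on $\GL_N(\Q)\R_{>0}\backslash\GL_N(\mathbb A)$ whose generalized infinitesimal character on $\mathfrak{sl}_N$ is that of $E_\nu^*$. By \cite[Theorem 18]{Fra},
$$H^*(\Delta_K;E_\nu)\cong H^*(\mathfrak{sl}_N,O(N);\mathcal A\otimes E_\nu).$$

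A \emph{datum} consists of block sizes $m_1+\dots+m_l=N$, irreducible representations $\pi_i$ in the discrete spectrum of $\GL_{m_i}(\Q)\R_{>0}\backslash\GL_{m_i}(\mathbb A)$, and real numbers $z_1\ge\dots\ge z_l$ with $\sum m_iz_i=0$. We require the normalized parabolic induction $I$ of $\bigotimes\pi_i|\det|^{z_i}$ to have the infinitesimal character of $E_\nu^*$. Let $\tilde I$ be obtained by inducing, instead, the tensor product of this representation with the polynomials on the Lie algebra of the split centre of the Levi subgroup modulo scalars.

By \cite[Theorem 14]{Fra}, $\mathcal A$ has a finite filtration whose associated graded module is the direct sum, over the data up to permutation of blocks, of the coinvariants of $\tilde I^K$ under the finite group of permutations fixing the datum. For $l=1$ the summand is the image of $\pi_1^K\subset\mathcal A$. The filtration respects the direct sum decomposition of $\mathcal A$ by cuspidal support \cite{FS}.

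Let $\rho$ be the half sum of the positive roots. A datum divides the entries of $\nu+\rho$ into sets $S_1,\dots,S_l$, where $-S_i$ is the infinitesimal character of $\pi_i|\det|^{z_i}$, up to a common translation. Let $\eta$ be the sequence that lists $S_1,\dots,S_l$ in turn, each in decreasing order. Let $F_1\otimes\dots\otimes F_l$ be the representation of $\prod\GL_{m_i}$ with highest weight $\eta-\rho$. For $i<j$ put
$$\inv_{ij}=\#\{(x,y)\in S_i\times S_j: x<y\}.$$
By Kostant's theorem, see \cite[III.3.3]{BW} and \cite[Section 7.4]{Fra}, the cohomology of $\tilde I^K\otimes E_\nu$ is
\begin{equation}\label{kostant}
I_f^K\otimes\bigotimes_iH^*(\mathfrak{sl}_{m_i},O(m_i);\pi_{i,\infty}\otimes F_i),\quad\text{shifted up by }\sum_{i<j}\inv_{ij}.
\end{equation}
Here $I_f$ is the finite part of $I$. We say that the datum \emph{contributes} in the degrees in which \eqref{kostant} is non-zero.

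By \cite{MW}, every discrete representation of $\GL_m$ is of the form $\Speh(\tau,b)$, with $\tau$ cuspidal on $\GL_a$ and $m=ab$. It is a character exactly if $a=1$. In our situation $\tau_\infty$ is generic and unitary, with regular integral infinitesimal character. So it is induced from $\lfloor a/2\rfloor$ discrete series of $\GL_2(\R)$ and at most one character. Put $u=\lfloor a/2\rfloor b$ and $v=m-2u$. Then $\Speh(\tau,b)_\infty$ is the cohomological representation attached to the Levi subgroup $\GL_b(\CC)^{\lfloor a/2\rfloor}\times\GL_v(\R)$, see \cite{Spe,NP}. By \cite{VZ} its cohomology relative to $SO(m)$ begins in degree
$$\tfrac12\Big(\tbinom{m+1}2-\tbinom{v+1}2-ub\Big)\ \ge\ 2m+(u-2)v+\tfrac12u(u-7).$$
Thus a block which is not a character has no cohomology below degree
\begin{equation}\label{lowest}
m-1\quad\text{if }m\in\{2,3\},\qquad\qquad 2m-5\quad\text{if }m\ge4,
\end{equation}
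except that the bound is $2m-6$ when $a=2$ and $b\in\{3,4\}$.

\subsection{The count of degrees}

\begin{lem}\label{data}
A datum that contributes in a degree $s\le2N-6$ is of one of the following two kinds.
\begin{enumerate}
\item It is a single block $\Speh(\tau,N/2)$, with $N\in\{6,8\}$ and $s=2N-6$.
\item It has a character block of size $N-j$, where $j\le2$, and at most one other block. Moreover $\nu_2=\dots=\nu_{N-1}=r$ for some $r$. If $j=0$, then $E_\nu=\det^r$. If $j>0$, the coefficient representation of that character block is $\det^{r\pm1}$, and the shift and the other block together add at least $N-1$ to the degree.
\end{enumerate}
\end{lem}

\begin{proof}
As $\pi_i$ is unitary, $S_i$ is symmetric about its mean, and the means are non-decreasing in $i$. Reflecting $x$ and $y$ in the respective means turns a pair with $x>y$ into a pair with $x<y$. Hence $\inv_{ij}\ge m_im_j/2$, an estimate that goes back to Li and Schwermer \cite{LS04}. For a character block, $S_i$ is a string of consecutive numbers, and every other entry lies entirely above or below it. So its inversion number with any other block is divisible by $m_i$. For two character blocks it is $m_im_j$.

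If a non-character block has size $m\ge4$, then \eqref{lowest} gives
$$s\ge2m-5+m(N-m)/2\ge2N-5.$$
In the two cases with the weaker bound we get $s\ge2m-6+3(N-m)$, which leaves only (1). If there are two non-character blocks of sizes $m',m''\in\{2,3\}$, put $m=m'+m''$. Since $m'm''/2\ge m-2$, we get $s\ge2(m-2)+2(N-m)=2N-4$. If the only non-character block has size $3$, then $s\ge2+2(N-3)=2N-4$.

Suppose that the only non-character block has size $2$. If there are several character blocks, then $s\ge1+(N-2)+(N-3)=2N-4$. So there is just one. The inversion number is $N-2$, since $2(N-2)$ would be too large. Thus the small block takes the first and the last entry of $\nu+\rho$.

Suppose that all blocks are characters. If they can be divided into two groups of total size at least $2$ each, then $s\ge2(N-2)$. Three blocks of size $1$ give $s\ge3$ with $N=3$. So the sizes are $N$, or $N-1$ and $1$.

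In the cases that remain, the large block occupies consecutive positions of $\nu+\rho$, including $2,\dots,N-1$. Its entries are consecutive numbers, so $\nu$ is constant on these positions. If $j>0$, the passage to $\eta$ moves the block by one position, which gives the coefficients $\det^{r\pm1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arith}]
By \cite{BMS}, $\Delta$ contains a principal congruence subgroup of some level at least $3$. Let $K$ be generated by $\GL_3(\hat\Z)$ and the principal congruence subgroup of $\GL_N(\hat\Z)$ of that level. Then $\Delta_K$ has finite index in $\Delta$, and restriction to it is injective on cohomology. So we may assume that $\Delta=\Delta_K$. For $\Delta=\GL_N(\Z)$ we take $K=\GL_N(\hat\Z)$.

Consider a contributing datum as in Lemma \ref{data}(2), with large block $\chi\circ\det$. We claim that $\chi$ is trivial. Let $v$ be a prime, let $f$ be a $\GL_3(\Z_v)$-invariant vector of $I_v$, and choose $x$ with $f(x)\neq0$. The conjugate of the parabolic subgroup by $x^{-1}$ is the stabilizer of a $j$-dimensional subspace $Y$ of $\Q_v^N$ or of its dual, and the small Levi factor is $\GL(Y)$. The projection of $Y$ to the three distinguished coordinates lies in a plane. So every unit $u\in\Z_v^\times$ is the determinant of an element $\gamma\in\GL_3(\Z_v)$ that fixes $Y$ pointwise. Then $f(x)=f(x\gamma)=\chi_v(u)f(x)$. Thus $\chi$ is unramified everywhere and trivial on $\R_{>0}$, and hence trivial.

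We can now apply \eqref{euler} to the large block. If $r$ is even and $j>0$, then $s\ge(N-1)+(N-j)>2N-6$, which is excluded. If $r$ is odd, then $s\ge N-1$ for $j>0$ and $s\ge N$ for $j=0$. This proves (2).

For $\nu=0$ the same argument shows that the quotient of $\mathcal A$ by the constants has no cohomology in degrees $\le2N-7$. A datum as in Lemma \ref{data}(1) with $\nu=0$ comes from a holomorphic cusp form of weight $N/2+1\le5$. There is none of level one, so for $\GL_N(\Z)$ the vanishing extends to degree $2N-6$. The long exact sequence gives (1).

For (3), let $\tau$ come from a cuspidal eigenform of level one and weight $N-1$. Consider the datum with blocks $\Speh(\tau,2)$ and the trivial representation of $\GL_{N-4}$, and with $z=0$. The first block takes the two largest and the two smallest entries of $\rho$. So the shift is $2(N-4)$, and $F_2=\det^2$. The first block has cohomology in degree $3$ relative to $SO(4)$. It also does so relative to $O(4)$, because $\Speh(\tau,2)_\infty$ is isomorphic to its twist by the sign of the determinant. Hence this datum, which has no symmetries, contributes in degree $2N-5$.

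Any other datum with the same cuspidal support either has the block $\Speh(\tau,2)$ and several character blocks, or has two blocks $\tau$. In the first case its degrees are at least $(2N-5)+(N-5)$. In the second case the two sets $S_i$ are translates of each other and have at least $3$ inversions, so its degrees are at least $2+3+2(N-4)$. Neither contributes in degrees $\le2N-4$. Therefore the summand of $\mathcal A$ with this cuspidal support has non-zero cohomology in degree $2N-5$. The constants lie in a different summand.
\end{proof}

\section{On mapping class groups}\label{sec:mcg}

Let $H=s^{-1}\tilde H_*(M_g;\Q)$, with its intersection pairing. It is concentrated in degrees $1,\dots,n-3$. By a theorem of Stasheff \cite{Sta}, see \cite[Section 3.5]{BM}, $M_g$ has a minimal Quillen model $(\LL(H),\delta)$ in which the boundary is represented by the quadratic element $\omega$ dual to the pairing. The linear parts of the cycles are the spherical classes.

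Let $\Sigma\subset H$ be spanned by the spherical classes of dimensions $p$ and $q$. In the case of block diffeomorphisms we take only those on which the Pontryagin classes vanish. Let $\Sigma_0$ be the radical of the pairing on $\Sigma$. Then
$$\Sigma/\Sigma_0=V\oplus W,$$
with $V$ in degree $p-1$ and $W=V^*$ in degree $q-1$. Since $M_g\simeq M\vee\bigvee^g(S^p\vee S^q)$, we have $N:=\dim V=g+h$ for a constant $h\ge0$. The space $H'=\Sigma_0\oplus H/\Sigma$ and its integral lattice do not depend on $g$.

\begin{lem}\label{split}
There is a minimal dg Lie algebra $L'$ with a cycle $\omega'$, independent of $g$, such that $M_g$ and its boundary are modelled by
$$L=L'*\LL(V\oplus W),\qquad \omega=\omega'+\sum_{i=1}^N[x_i,y_i].$$
Here $x_i$ and $y_i$ are dual bases up to sign, they are cycles, and their classes in $H$ lie in $\Sigma$.
\end{lem}

\begin{proof}
It suffices to treat $g=0$. Start with Stasheff's model $L$ and choose cycles $x_i,y_i$ whose linear parts lie in $\Sigma$ and give dual bases of $V$ and $W$. Kontsevich's Hamiltonian construction \cite{Kon} assigns to $x,y\in L$ a derivation $\theta_{x,y}$ of degree $|x|+|y|-n+2$ which annihilates $\omega$. The construction is bilinear and equivariant for all derivations annihilating $\omega$, in particular for $\delta$. The linear part of $\theta_{x,y}$ is $z\mapsto\pm\langle y,z\rangle x\pm\langle x,z\rangle y$, computed in $H$.

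Hence $\theta=\pm\sum\theta_{x_i,y_i}$ has degree $0$ and commutes with $\delta$. Its linear part is $1$ on the $x_i$, $-1$ on the $y_i$, and $0$ on their orthogonal complement. The generalized eigenspaces of $\theta$ form a weight grading of $L$, which is preserved by $\delta$ and in which $\omega$ has weight $0$. Choose homogeneous generators. Call those of weight $\pm1$ again $x_i$ and $y_i$, and let $L'$ be generated by those of weight $0$.

A bracket of weight $1$ contains some $x_j$, so $\delta x_i=0$ for degree reasons. Likewise $\delta y_i=0$. A bracket of weight $0$ outside $L'$ contains both some $x_i$ and some $y_j$. Its degree is therefore at least $n-2$, with equality only for $[x_i,y_j]$. So $\delta L'\subset L'$, and $\omega$ has the stated form.
\end{proof}

The homotopy classes of automorphisms of $L$ form a linear algebraic group with Lie algebra $H_0(\Der L)$. The group $\pi_0\aut_*(M_g)$ maps to it with finite kernel and arithmetic image, by Sullivan \cite[Theorem 10.3]{Sul} and Wilkerson \cite{Wil}; see also \cite{BZ}. Let $\mathbf G$ be the stabilizer of $[\omega]\in H_{n-2}(L)$, and in the block case also of the rational Pontryagin classes.

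The image of $\pi_1X_g$ in $\mathbf G(\Q)$ is arithmetic. Indeed, the image of $\pi_0\aut_\partial(M_g)$ in $\pi_0\aut_*(M_g)$ is the stabilizer of the boundary class in $\pi_{n-1}(M_g)$, and this group has finite torsion. Moreover the image of $\pi_0\bdiff_\partial(M_g)$ in $\pi_0\aut_\partial(M_g)$ has finite index in the stabilizer of the Pontryagin classes. This is because, by the surgery exact sequence, only finitely many elements of the structure set have given Pontryagin classes; compare \cite[Section 13]{Sul}.

The group $\mathbf G$ preserves the pairing and the flag $\Sigma_0\subset\Sigma\subset H$. Let $\Gamma_g$ be the image of $\pi_1X_g$ in $\GL(V)\times\GL(H')$. This is a variant of the quotient used by Berglund and Zeman \cite{BZ}, chosen so that stabilization induces maps $\Gamma_g\to\Gamma_{g+1}$. Projection to $\GL(H')$ gives extensions
\begin{equation}\label{extension}
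1\to\Delta_g\to\Gamma_g\to\Gamma'_g\to1.
\end{equation}

\begin{prop}\label{groups}
The group $\Delta_g$ is an arithmetic subgroup of $\GL_N(\Q)$ containing $\GL_g(\Z)$ as a diagonal block, and $\Gamma'_g=\Gamma'_{g+1}$ for large $g$. Under the assumptions of Theorem A we have $N=g$, $\Delta_g=\GL_g(\Z)$ and $\Gamma_g'=\Gamma'_{g+1}$ for all $g$.
\end{prop}

\begin{proof}
Arithmeticity passes to images under surjections of algebraic groups and to intersections with algebraic subgroups. By Lemma \ref{split} the image of $\mathbf G$ contains $\GL(V)\times1$, so $\Delta_g$ is arithmetic in $\GL(V)$. Every element of $\GL_g(\Z)$ is realized by an orientation preserving diffeomorphism of the handlebody $\natural^g(S^p\times D^{q+1})$, using handle slides and reflections. Restrict it to the boundary, make it fix a disc, and extend it by the identity over $M$. This gives $\GL_g(\Z)\subset\Delta_g$.

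The $\Gamma'_g$ form an increasing sequence of groups that preserve a fixed lattice in $H'$, and each is arithmetic in its Zariski closure. For large $g$ the identity component $\mathbf H$ of this closure is constant. The groups $\Gamma'_g\cap\mathbf H$ have finite index in the stabilizer of the lattice in $\mathbf H$, so they are eventually constant. The quotients $\Gamma'_g/(\Gamma'_g\cap\mathbf H)$ are finite groups of rational points of a fixed linear algebraic group, the normalizer of $\mathbf H$ modulo $\mathbf H$. Their orders are bounded by Minkowski's theorem. Hence $\Gamma'_g$ is eventually constant.

The last statement follows from the description of $\Gamma_g$ as a product in \cite[Section 3, Propositions 5.1 and 5.3]{Gre}.
\end{proof}

\section{On the rational homotopy groups of automorphism spaces}\label{sec:layers}

We call a map of graded vector spaces \emph{$c$-connected} if it is an isomorphism below degree $c$ and onto in degree $c$. Homology with graded coefficients is graded by total degree. If a map of first quadrant homology spectral sequences is $c$-connected on one page, then it is so on the abutment.

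Let $F\to Y\to B$ be a fibration of connected based spaces, with a surjection $\pi_1B\to\Gamma$. A \emph{layering} is a choice of a finite chain of $\pi_1Y$-invariant subgroups in each $\pi_dF$. We require that each successive quotient $A$ is finite or abelian, and that $\pi_1Y$ acts on $A\otimes\Q$ through $\Gamma$; for finite $A$ we read $A\otimes\Q$ as $0$. The \emph{layers} are the graded $\Gamma$-module $P=\bigoplus A\otimes\Q$, where the quotients of $\pi_dF$ have degree $d$.

\begin{lem}\label{tower}
Consider a map of layered fibrations which preserves the chains and covers a homomorphism of the groups $\Gamma$. Let a compatible map of non-negatively graded $\Q[\Gamma]$-modules $C$ be given. If the induced map on $H_*(B;\Lambda P\otimes C)$ is $c$-connected, then so is the induced map on $H_*(Y;C)$.
\end{lem}

\begin{proof}
The chains refine the Moore--Postnikov tower to a natural tower $\dots\to Y_1\to Y_0=B$ with fibres $K(A,d)$. Let $P^j$ be the layer belonging to $Y_{j+1}\to Y_j$. The rational homology of the fibre is $\Lambda P^j$, so there are Serre spectral sequences
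$$H_*(Y_j;\Lambda P^{\ge j}\otimes C)\Longrightarrow H_*(Y_{j+1};\Lambda P^{\ge j+1}\otimes C).$$
By induction the maps on all these groups are $c$-connected. For large $j$ they agree with the map on $H_*(Y;C)$ in degrees $\le c$.
\end{proof}

For a bifunctor $F$ we abbreviate $F(\Q^N,(\Q^N)^*)$ to $F[N]$. The standard inclusions in both variables give a map $F[N]\to F[N+1]$.

\begin{prop}\label{reduction}
There is an admissible $P$, independent of $g$, with the following properties. The actions of $\Delta_g$ on $P[N]$ extend compatibly to $\Gamma_g$, and $\sigma_*$ is $c$-connected whenever
$$H_*(\Gamma_g;\Lambda P[N])\to H_*(\Gamma_{g+1};\Lambda P[N+1])$$
is $c$-connected. Under the assumptions of Theorem A we have $e_1\le1$ and $e_2\le4$.
\end{prop}

\begin{proof}
Let $Y_g$ be the covering of $B\aut_\partial(M_g)$ that corresponds to the image of $\pi_1X_g$. We construct layerings of $Y_g\to B\Gamma_g$ and $X_g\to Y_g$, and then apply Lemma \ref{tower} twice.

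\emph{Step 1: derivations.} The dg Lie algebra $L=L'*\LL(V\oplus W)$ is defined for any pair $(V,W)$. So is the chain complex
$$\mathcal D=\Der(L',L)\oplus s^{2-n}L\otimes(V\oplus W),$$
and so is the chain map $\ev:\mathcal D\to s^{2-n}[L,L]$ given by evaluation at $\omega'$ and by the bracket. In each degree these are Schur bifunctors. For $W=V^*$ we recover $\Der L$ and evaluation at $\omega$, and $\mathcal D[N]\to\mathcal D[N+1]$ is extension by zero.

The pairing identifies $\mathcal D$ with $s^{2-n}L\otimes H$ as a graded vector space. Then $\ev$ is the bracket plus terms of greater length, so it is onto. Let $\mathcal K$ be its kernel. Since $L=[L,L]$ in degrees $\ge n-2$, for $d\ge1$ the bifunctor $H_{d-1}(\mathcal K)$ is isomorphic to
\begin{equation}\label{les}
\coker\big(H_d\mathcal D\to H_{d+n-2}L\big)\oplus\ker\big(H_{d-1}\mathcal D\to H_{d+n-3}L\big).
\end{equation}

\emph{Step 2: a filtration.} Choose generators of $L'$ that include a basis of $\Sigma_0$. Give these basis elements weight $5$, give $V\oplus W$ weight $4$, and give the other generators weight $3$. Let $F^jL$ be spanned by the brackets of weight at least $j$. Decomposable elements lie in $F^6$. So an automorphism whose linear part preserves $\Sigma_0\subset\Sigma$ preserves the filtration, and its action on the quotients is determined by its action on $V\oplus W\oplus H'$. The same holds for the induced filtrations of $\mathcal D$ and of the two terms of \eqref{les}. These are finite filtrations by subfunctors.

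\emph{Step 3: homotopy automorphisms.} Consider the fibration
$$\aut_\partial(M_g)\to\aut_*(M_g)\to\map_*(S^{n-1},M_g).$$
For a map of simply connected finite complexes, the rational homotopy groups of the based mapping space are naturally given by the homology of the derivations between Quillen models, see \cite{LuS} and \cite[Section 3]{BM}. So for $d\ge1$ the second map induces $H_d\mathcal D\to H_{d+n-2}L$ on $\pi_d\otimes\Q$, equivariantly for $\pi_1Y_g$. On $\aut_*$, stabilization is composition with $M_g\subset M_{g+1}$ on one wedge summand and is constant on the other. On the base it is composition with the inclusion followed by a translation. By naturality it induces the maps of Step 1.

For $d\ge2$, the group $\pi_dY_g\otimes\Q$ is thus an extension of the two terms of \eqref{les}. We take as chain the preimages in $\pi_dY_g$ of their filtrations.

For $d=1$ we need a chain in the kernel of $\pi_1Y_g\to\Gamma_g$. The kernel of $\mathbf G\to\GL(V)\times\GL(H')$ is unipotent. Its Lie algebra $\mathfrak u$ is the filtration step $F^1$ of the second term of \eqref{les}. In the block case we also impose that the linear part annihilates the Pontryagin classes. This defines a subfunctor, since these classes vanish on $V\oplus W$. By arithmeticity, the preimages in $\pi_1Y_g$ of the groups $\exp F^j\mathfrak u$ have successive quotients which are lattices in $F^j\mathfrak u/F^{j+1}\mathfrak u$. The last of them is the kernel of $\pi_1Y_g\to\mathbf G(\Q)$. It contains the kernel of $\pi_1Y_g\to\pi_0\aut_*(M_g)$ with finite index. That kernel is abelian, and its rationalization is the first term of \eqref{les}, which we filter as before.

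We have obtained a layering of $Y_g\to B\Gamma_g$ whose layers in degree $d$ are given by a summand of the bifunctor $\mathcal K_{d-1}$.

\emph{Step 4: block diffeomorphisms.} The $d$-th homotopy group of the fibre of $X_g\to Y_g$ is the structure group $\mathcal S_\partial(M_g\times D^d)$, see \cite[Section 4]{BM}. In the surgery exact sequence the normal invariants are rationally $\bigoplus_jH_{n+d-4j}(M_g;\Q)$, by Poincar\'e duality. The summand $H_0$ maps isomorphically to $L_{n+d}(\Z)\otimes\Q$. Hence the normal invariant has finite kernel, and its image is an abelian group with rationalization $\bigoplus_j\tilde H_{n+d-4j}(M_g;\Q)$. This is natural for diffeomorphisms and for stabilization. The flag $\Sigma_0\subset\Sigma$ gives a layering whose layers have $a+b\le1$.

\emph{Step 5: admissibility.} Let $P$ be the sum of all layers. The definition imposes nothing on the parts with $a+b\le1$. An element of $\mathcal K_{d-1}$ lies in the part of $L\otimes H$ of degree $n-3+d$, which gives condition (1). The part $\mathcal D_0^{1,1}$ consists of $V\otimes W$ and $W\otimes V$. It has weight $0$ and does not contribute to $\mathfrak u$. The first term of \eqref{les} for $d=1$ has no part of type $(1,1)$ either. Indeed, $\mathcal K_0^{1,1}$ is one copy of $V\otimes W$, which consists of linear derivations and so injects into the second term. This gives (2). If $m(p-1)=n-2$, then $\mathcal K_0^{m,0}=D_m$, which gives (3).

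Under the assumptions of Theorem A we have $k=1$, and every generator has degree at least $(n-1)/3$. Since $2(p-1)<n-2$, an element of $\mathcal K_0^{2,0}$ would have at least three letters, which is impossible in degree $n-2$. An element of $\mathcal K_1^{3,0}$ has exactly three letters. So $Q$ is a summand of $D_3$, which is $\Sym^3$ or $\ext^3$. Hence $e_1\le1$ and $e_2\le4$.
\end{proof}

\section{Homological stability}\label{sec:stab}

\subsection{Stability for the arithmetic groups}

\begin{prop}\label{algstab}
Let $g\ge3$ and let $P$ be as in Proposition \ref{reduction}. The map
$$H_s(\Delta_g;(\Lambda P)_t[N])\to H_s(\Delta_{g+1};(\Lambda P)_t[N+1])$$
is an isomorphism for $k(s+t)\le2N-7-e_4$. Under the assumptions of Theorem A it is an isomorphism for $s+t\le2N-6$ and an epimorphism for $s+t=2N-5$.
\end{prop}

\begin{proof}
We complexify and dualize. Put $C=(\Lambda P)_t$. The Borel map gives maps
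$$\kappa_N:\Omega_N^s\otimes(C[N]^*)^{\GL_N}\to H^s(\Delta_g;C[N]^*),$$
which commute with restriction from $N+1$ to $N$.

We first compare the sources. A summand $S_\lambda\otimes S_\mu$ of $C$ has an invariant linear form exactly if $\lambda=\mu$ and $\ell(\lambda)\le N$. The form is then the evaluation pairing, up to a scalar, and it is compatible with restriction. So the sources of $\kappa_{N+1}$ and $\kappa_N$ agree for $s\le2N$, unless $C$ has a summand with $\ell(\lambda)=\ell(\mu)=N+1$. By Proposition \ref{columns} this requires $t\ge N+1$, and $t\ge2N+2-e_1$ if $k=1$. It does not happen in any of the stated ranges.

Next let $k(s+t)\le2N-7-e_4$. By Proposition \ref{columns}(3), $C[N]$ contains no non-trivial even power of the determinant. Suppose that a non-trivial constituent $E_\nu$ of $C[N]$ has $H^s(\Delta_g;E_\nu^*)\ne0$. By Theorem \ref{arith}(2) we have $s\ge N-1$, which forces $k=1$, and $\nu$ has at least $N-2$ non-zero entries. The highest weight of a constituent of $S_\lambda(\Q^N)\otimes S_\mu(\Q^N)^*$ has at most $\ell(\lambda)$ positive and at most $\ell(\mu)$ negative entries. So Proposition \ref{columns}(2) gives $t\ge N-2-e_1$, and therefore
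\begin{equation}\label{odd}
s+t\ge2N-3-e_1.
\end{equation}
This is a contradiction. By Theorem \ref{arith}(1), $\kappa_N$ is an isomorphism. The same holds for $\kappa_{N+1}$, and the first claim follows.

Now make the assumptions of Theorem A, and let $s+t\le2N-6$. If $t=0$, then $\kappa_N$ is an isomorphism by Theorem \ref{arith}(1). If $t\ge1$, then $s\le2N-7$ and the argument above applies. Indeed, the pair $(p,q)$ is not exceptional, so a non-trivial even power of the determinant would require $t\ge2N-e_2\ge2N-4$, and \eqref{odd} would give $s+t\ge2N-4$. So $\kappa_N$ is an isomorphism for $s+t\le2N-6$. For $s+t=2N-5$ it is injective by Theorem \ref{arith}(1), while $\kappa_{N+1}$ is still an isomorphism. Hence restriction is injective in that degree.
\end{proof}

\subsection{Stability for homotopy automorphisms and block diffeomorphisms}

\begin{THMA}
Let $M$ be a sum of sphere products and assume \eqref{grey}. Then $\sigma_*$ is an isomorphism for $i\le 2g-6$ and an epimorphism for $i=2g-5$.
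\end{THMA}

\begin{proof}
We may assume $g\ge3$. By Proposition \ref{algstab} the stabilization map on $H_*(\Delta_g;\Lambda P[N])$ is $(2g-5)$-connected. Since $\Gamma'_g=\Gamma'_{g+1}$, the Lyndon--Hochschild--Serre spectral sequence of \eqref{extension} gives the same for $H_*(\Gamma_g;\Lambda P[N])$. Now apply Proposition \ref{reduction}.
\end{proof}

\begin{THMB}
For every $M$ there is a constant $c$ such that $\sigma_*$ is an isomorphism for $i\le 2g/k-c$.
\end{THMB}

\begin{proof}
By Proposition \ref{groups} there is a $g_0\ge3$ with $\Gamma'_g=\Gamma'_{g+1}$ for $g\ge g_0$. For these $g$ the preceding argument shows that $\sigma_*$ is an isomorphism if $k(i+1)\le2N-7-e_4$. As $N\ge g$, we can take $c=\max(8+e_4,2g_0)$.
\end{proof}

\section{Unstable classes}\label{sec:unstable}

Let $M$ be a sum of sphere products. Then $\delta=0$, the Pontryagin classes vanish, and $\Gamma_g=\GL_g(\Z)\times\Gamma_g'$. The derivations of $\LL(H)$ that annihilate $\omega$ form the graded Lie algebra $s^{2-n}D(H)$, whose bracket joins two words along a pair of dual letters \cite{Kon}, \cite[Section 6]{BM}. Let $\g=\g(g)$ be the subalgebra consisting of the derivations of positive degree and those of degree $0$ with zero linear part.

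We use the models of Berglund and Stoll \cite[Theorem E and Corollary G]{BS}, together with the versions for self-equivalences proved there. They state that $B\aut_\partial(M_g)$ is rationally equivalent to the homotopy orbit space $\langle\g\rangle_{h\Gamma_g}$ of the realization of $\g$. For block diffeomorphisms, $\g$ is replaced by its semidirect product with an abelian ideal. These equivalences are compatible with stabilization, because $H$ is a semisimple representation of its isometry group. In both cases, therefore, $H_*(\langle\g\rangle_{h\Gamma_g};\Q)$ is a retract of $H_*(X_g;\Q)$, compatibly with stabilization.

\begin{lem}\label{abelian}
Let $p\ge3$ and $k\ge3$. There are a sum of sphere products $M$ and a Schur functor $\fa$, homogeneous of degree $k$, with the following properties.
\begin{enumerate}
\item $\fa(V)$ is an abelian subalgebra of $\g_0$ and a $\Gamma_g$-equivariant retract of the Lie algebra $\g$. The inclusions commute with stabilization.
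\item The group $\Gamma'=\Gamma'_g$ is independent of $g$, and $\Sym^j(\fa(\Q^{0|2}))$ has a non-zero $\SL_2\times\Gamma'$-invariant for infinitely many $j$.
\end{enumerate}
If $n-2=k(p-1)$, then $M=D^n$.
\end{lem}

\begin{proof}
Put $w=n-2-k(p-1)\ge0$. We choose $M$ such that $H=V\oplus W\oplus Z\oplus Z^*$, where $Z$ is concentrated in a single degree below $p-1$. Then $\Gamma'$ is the group of integral automorphisms of $Z$. The space $\g_0$ consists of the cyclic words of degree $n-2$ with at least three letters. Such a word has no letter from $Z^*$. If it has a letter from $W$, then all its other letters are from $Z$. The words in $V\oplus Z$ commute with each other, as do those in $W\oplus Z$. Hence $[\g_0,\g_0]$ is contained in the span of the words obtained by substituting an element of $[\LL(Z),\LL(Z)]$ for a letter from $V$. By reductivity, (1) holds for every $\GL(Z)$-invariant subfunctor $\fa$ of $D(V\oplus Z)_{n-2}$ that meets this span trivially.

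\emph{Case 1: $k=3$, $w\in\{1,2\}$ and $w<p-1$.} Let $M$ have two summands $S^{w+1}\times S^{n-w-1}$, so that $Z$ has dimension $2$ and degree $w$. Let $\fa(V)\cong Z\otimes\LL^3(V)$ consist of the words with one letter from $Z$. It satisfies (1), because commutators have at least two such letters. The space $\fa(\Q^{0|2})$ is the tensor product of $Z$ with the standard representation of $\SL_2$. The even powers of the determinant of a $2\times2$ matrix give (2).

\emph{Case 2: all other cases.} Let $M$ have $w$ summands $S^2\times S^{n-2}$, so that $Z$ has dimension $w$ and degree $1$. In the space of words with $k$ letters from $V$ and $w$ letters from $Z$, let $\fa(V)$ be the isotypic part of the $\GL(Z)$-representation $\ext^wZ$. For $m\ge2$ the space $\LL^m(Z)\subset Z^{\otimes m}$ maps to zero in $\ext^mZ$, and so does not contain that representation. Hence $\LL^m(Z)\otimes Z^{\otimes(w-m)}$ does not contain $\ext^wZ$. This proves (1).

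We claim that $E=\fa(\Q^{0|2})$ has dimension at least $4$. If $w=0$, the pair $(p,q)$ is not exceptional and this is Lemma \ref{witt}. Let $w\ge1$. The multiplicity space of $\ext^wZ$ is obtained by evaluating at $Z=\Q^{0|1}$. So $E$ is the space of cyclic words with $k$ letters from $\{\xi,\xi'\}$, of parity $p$, and $w$ copies of an even letter $z$. The words containing $\xi'$ once form the $\SL_2$-weight space of weight $k-2$. It is isomorphic to the part of $\LL(\xi,z)$ of multidegree $(k-1,w)$.

For $k\ge5$ this part contains $\operatorname{ad}_z^{w-1}\operatorname{ad}_\xi^{k-1}z\neq0$. So $E$ has a weight $\ge3$, and $\dim E\ge4$. For $k=3$ we have either $w\ge3$, or $w=2$ and $p=3$. The elements $\xi_i=\operatorname{ad}_z^i\xi$ freely generate a Lie superalgebra. So $[\xi_0,\xi_w]$ and $[\xi_1,\xi_{w-1}]$ are linearly independent; for $w=2$ this uses that $\xi$ is odd. Thus the weights $1$ and $-1$ both occur at least twice. The claim follows.

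The orbits of $\SL_2$ on $E^*$ have dimension at most $3$, so there is a non-constant invariant rational function. As $\SL_2$ has no non-trivial characters, it is a quotient of invariant polynomials. So some $\Sym^jE$ with $j>0$ contains a non-zero invariant. The group $\Gamma'$ acts on $E$ by $\pm1$, and the even powers of this invariant give (2).
\end{proof}

\begin{THMC}\mbox{}
\begin{enumerate}
\item If $M$ is a sum of sphere products and $g\ge17$ is odd, then $\sigma_*$ is not injective in degree $2g-5$.
\item If $p\ge3$ and $k\ge3$, there is a sum of sphere products $M$ such that $\sigma_*$ is not injective in degree $2g/k$ for infinitely many $g$. If $n-2=k(p-1)$, one can take $M=D^n$.
\end{enumerate}
\end{THMC}

\begin{proof}
(1) The zero Lie algebra is a retract of $\g$, and $\GL_g(\Z)$ is a factor of $\Gamma_g$. So $H_*(\GL_g(\Z);\Q)$ is a retract of $H_*(X_g;\Q)$, compatibly with stabilization. By Theorem \ref{arith}, in degree $2g-5$ the Borel map is onto for $\GL_{g+1}(\Z)$ and is not onto for $\GL_g(\Z)$. Hence restriction is not onto in this degree, and its dual is not injective.

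(2) Take $M$, $\fa$ and $j>0$ as in Lemma \ref{abelian}. Since $k$ is odd, the super vector space $\fa(\Q^{0|2})$ is odd. So the Schur functor $\ext^j\circ\fa$ takes the value $\Sym^j(\fa(\Q^{0|2}))$ on $\Q^{0|2}$, where $\Sym^j$ is the ordinary symmetric power. By \eqref{hook}, $S_\lambda(\Q^{0|2})$ has an $\SL_2$-invariant exactly if $\lambda=(2^g)$ for some $g$. Thus the $\Gamma'$-invariant part of $\ext^j\circ\fa$ contains $S_{(2^g)}$, where $2g=jk$. The group $\GL_g(\Z)$ acts trivially on $S_{(2^g)}(\Q^g)=\det^2$, so
$$\big(\ext^j\fa(\Q^g)\big)_{\Gamma_g}\neq0.$$

These coinvariants inject into $H_j(\fa(\Q^g)\rtimes\Gamma_g;\Q)$. Indeed, scaling $\fa$ acts with different weights on the rows of the Lyndon--Hochschild--Serre spectral sequence, which therefore collapses. By Lemma \ref{abelian}(1) they inject further into $H_j(X_g;\Q)$. On this subspace $\sigma_*$ factors through the $\Gamma_{g+1}$-coinvariants of $\ext^j\fa(\Q^{g+1})$. The latter is a polynomial representation of degree $2g$, and $g+1$ does not divide $2g$. So it has no coinvariants under $\SL_{g+1}$, and none under the Zariski dense subgroup $\SL_{g+1}(\Z)$. Hence $\sigma_*$ is not injective in degree $j=2g/k$.
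\end{proof}

\end{document}
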